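\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lmm}[prp]{Lemma}
\newtheorem{crl}[prp]{Corollary}

\newcommand{\Pn}{\mathbb P^{n-1}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\bI}{\mathbb I}
\newcommand{\bS}{\mathbb S}
\newcommand{\ba}{\mathbf a}
\newcommand{\eu}{\mathbf e}
\newcommand{\bs}{\mathbf s}
\newcommand{\bM}{\mathbf M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\fD}{\mathfrak D}
\newcommand{\hb}{\hbar}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\tc}{\widetilde{\mathrm c}}
\newcommand{\tC}{\widetilde{\mathcal C}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\sym}{sym}
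\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title{Mirror Formulas for Stable Quotients\\ as Telescoping Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Zinger's mirror formulas for the double and triple
$J$-functions of twisted stable quotients invariants of projective spaces,
including their equivariant versions.
We move the degree of the universal line bundle away from a marked point,
one boundary divisor at a time.
Each step changes the Euler class by a divided difference of a polynomial,
and the mirror formulas come from the resulting telescoping sums.
No localization theorem, auxiliary moduli space, or earlier mirror theorem is used.
The argument is the same in the Fano and Calabi-Yau cases and also gives formulas
in general type.
\end{abstract}

\tableofcontents

\section{Introduction}

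The genus~0 stable quotients invariants of a projective complete intersection are
described by hypergeometric series, with no change of variables.
Cooper and Zinger~\cite{CZ} showed this for the analogue of Givental's $J$-function.
The main theorem of~\cite{Z} does so for all two- and three-point descendant invariants
of~$\Pn$ twisted by a sum of line bundles in the Fano or Calabi-Yau range.
In this paper, we derive both results from the boundary divisors of the moduli spaces
on which these invariants are defined.

\subsection{Stable quotients}

A genus~0 \textsf{stable quotient} of degree~$d$ consists of a connected nodal
rational curve~$C$, distinct smooth points $y_1,\ldots,y_m\in C$,
a line bundle~$L$ of degree~$d$, and $n$~sections of~$L$.
The sections may have only finitely many common zeros, none of them a node or a marked point,
and $\omega_C(y_1+\ldots+y_m)\otimes L^{\epsilon}$ must be ample for every rational $\epsilon>0$.
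We write $Q_m(d)$ for the moduli space $\overline Q_{0,m}(\Pn,d)$ of these objects.
Throughout, either $m=2$ and $d\ge1$, or $m=3$ and $d\ge0$.
By \cite{MOP} and \cite[Section~2]{CZ}, $Q_m(d)$ is a nonsingular proper
Deligne-Mumford stack of dimension $(d+1)n+m-4$.
Since $H^1(C,L)=0$, it is smooth over the stack of nodal marked curves.

Let $\pi\colon\cU\to Q_m(d)$ be the universal curve, $\sigma_1,\ldots,\sigma_m$ its sections,
and $L\to\cU$ the universal line bundle.
We denote by $\psi_i$ the cotangent classes, by $\ev_i\colon Q_m(d)\to\Pn$
the evaluation maps, and by $x_i$ the pullback of the hyperplane class~$x$
by~$\ev_i$ or by the $i$-th projection of~$(\Pn)^m$.
The maps~$\ev_i$ are smooth, by homogeneity of~$\Pn$.

Fix a tuple $\ba=(a_1,\ldots,a_l)$ of nonzero integers, possibly empty,
with $\ell^+$ positive and $\ell^-$ negative entries. Put
$$|\ba|=\sum_k|a_k|,\qquad \ba^{\ba}=\prod_k a_k^{|a_k|},\qquad \nu=n-|\ba|.$$
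The invariants are twisted by the Euler class of the vector bundle
$$\dot\V=\bigoplus_{a_k>0}R^0\pi_*L^{a_k}(-\sigma_1)\oplus
\bigoplus_{a_k<0}R^1\pi_*L^{a_k}(-\sigma_1)\longrightarrow Q_m(d),$$
or of the bundle~$\ddot\V$ defined with $\sigma_2$ in place of~$\sigma_1$.
Interchanging the first two marked points interchanges $\dot\V$ and~$\ddot\V$.

\subsection{Localization and wall-crossing}

The proof in~\cite{Z} starts from the mirror theorem of~\cite{CZ}.
It uses two localization computations to establish recursivity and polynomiality
properties that characterize the two-point series.
The three-point formula then requires twisted Hurwitz numbers,
a passage from the Fano to the Calabi-Yau cases, and a further sum over fixed loci.

Other routes are known.
Ciocan-Fontanine and Kim~\cite[Section~5]{CK1} relate two-point series to
$I$-functions for general GIT quotients by localization on graph spaces;
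our identity~\eqref{birk_e} is a form of their Birkhoff factorization.
As pointed out in~\cite[Section~5]{Z}, their comparison with Gromov-Witten theory
also leads to a version of the three-point formula, given its Gromov-Witten counterpart.
This comparison was extended to all genera in~\cite{CK3} for complete intersections and,
by localization on a master space, in~\cite{Zh} for GIT quotients.
The closest statement to our key step is the wall-crossing between ordinary and light
marked points.
It originates in~\cite{CK2} and was proved with Zhou's master space by Pinharry and,
in the twisted equivariant setting, by Guo, Zhang, and Zhou;
see \cite[Sections~1.3,~2.3]{GZZ}.
Proposition~\ref{step_prp} below is in essence a genus~0 case of that wall-crossing.
Our contribution is a direct proof of it, which needs neither a master space
nor a moduli space with light points, and the deduction of all the formulas from it.

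Twisting $L$ by a weighted sum of divisors of tails goes back at least to
Bertram~\cite[Lemma~4.4]{B}, who compares the resulting Euler classes on
a graph space by MacPherson's graph construction; see also~\cite{CK3}.
For stable quotients the tails at a marked point are nested,
and this allows us to replace that construction by a divided difference.
Torus-free proofs of one-descendant formulas for hypersurfaces, based on relative
moduli spaces, appear in \cite{Ga,BN};
such formulas are obtained from iterated residues in~\cite{JM}.
The relations~\eqref{psi_e} and their use in Section~\ref{desc_subs}
are standard for stable maps; see for example~\cite{LP}.
The residue in~\eqref{res_e} is of the kind familiar from the linear sigma model~\cite{MP}.

\subsection{Outline of the paper}

Theorem~\ref{main_thm} in Section~\ref{main_sec} is the main theorem of~\cite{Z}.
In Section~\ref{equiv_sec}, we state Theorem~\ref{equiv_thm}, which is equivariant
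and places no condition on~$\nu$.
We then check that for $\nu\ge0$ it gives the structure constants of
Theorem~\ref{main_thm} and of its equivariant version.
Section~\ref{tails_sec} describes the boundary divisors,
Section~\ref{step_sec} computes the effect of twisting by one of them,
and Section~\ref{sum_sec} adds up these effects.
Beyond the basic properties of~$Q_m(d)$ recalled above and at the start of
Section~\ref{tails_sec}, we use only cohomology and base change and
the formal properties of Chern classes and pushforwards.

\section{Main theorem}
\label{main_sec}

In what follows, a check stands for either one dot or two dots,
the same throughout a formula.
We set $\dot\ell=\ell^-$, $\ddot\ell=\ell^+$, and $\hat s=n-1-s$.

\subsection{Generating functions}

Let $\Delta$ be the class of the diagonal in $\Pn\times\Pn$.
For $s\ge0$, let
$$\check Z^{(s)}(x,\hb)=x^s+\sum_{d\ge1}q^d\,
\ev_{1*}\bigg[\frac{\eu(\check\V)\,x_2^s}{\hb-\psi_1}\bigg],$$
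with the pushforwards taken from~$Q_2(d)$.
The \textsf{double} and \textsf{triple $J$-functions} are
\begin{align*}
Z_2&=\frac{\Delta}{\hb_1+\hb_2}+\sum_{d\ge1}q^d(\ev_1\times\ev_2)_*
\bigg[\frac{\eu(\dot\V)}{(\hb_1-\psi_1)(\hb_2-\psi_2)}\bigg],\\
Z_3&=\sum_{d\ge0}q^d(\ev_1\times\ev_2\times\ev_3)_*
\bigg[\frac{\eu(\dot\V)}{(\hb_1-\psi_1)(\hb_2-\psi_2)(\hb_3-\psi_3)}\bigg],
\end{align*}
with the pushforwards taken from $Q_2(d)$ and~$Q_3(d)$, respectively.

\subsection{Mirror formulas}
\label{mirror_subs}

Define
\begin{align*}
A_d(x,\hb)&=\prod_{a_k>0}\prod_{r=1}^{a_kd}(a_kx+r\hb)
\prod_{a_k<0}\prod_{r=1}^{-a_kd}(a_kx-r\hb),\\
\dot A_d(x,\hb)&=\prod_{a_k>0}\prod_{r=1}^{a_kd}(a_kx+r\hb)
\prod_{a_k<0}\prod_{r=0}^{-a_kd-1}(a_kx-r\hb),\\
\ddot A_d(x,\hb)&=\prod_{a_k>0}\prod_{r=0}^{a_kd-1}(a_kx+r\hb)
\prod_{a_k<0}\prod_{r=1}^{-a_kd}(a_kx-r\hb).
\end{align*}
If $\nu=0$ and $s\ge0$, let $I_s(q)=(\bM^sF)(0,q)$, where
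$$F(w,q)=\sum_{d\ge0}q^d\frac{A_d(w,1)}{\prod_{r=1}^d(w+r)^n},\qquad
\bM G(w,q)=\Big\{1+\frac qw\frac{\mathrm d}{\mathrm dq}\Big\}\frac{G(w,q)}{G(0,q)}\,;$$
each $\bM^sF$ is regular at $w=0$.
If $\nu>0$ or $s<0$, let $I_s=1$. For $\nu\ge0$, put
$$\check I_s=I_{s-\check\ell}\,,\qquad
\partial=x+\hb q\frac{\mathrm d}{\mathrm dq}\,,\qquad
\fD^0\check Z=\check Z^{(0)},\qquad
\fD^s\check Z=\check I_s^{-1}\partial\,\fD^{s-1}\check Z.$$
If $\nu>0$, define $\mathrm c^{(d)}_{s,s'}$ for $s,s'\ge0$, and then
$\tc^{(d)}_{s,s'}$ for $0\le s'\le s-\nu d$, by
\begin{equation}\label{c_e}
\sum_{s'\ge0}\mathrm c^{(d)}_{s,s'}w^{s'}=\frac{(w+d)^sA_d(w,1)}{\prod_{r=1}^d(w+r)^n},
\qquad
\sum_{d_1+d_2=d}\sum_{t=0}^{s-\nu d_1}\tc^{(d_1)}_{s,t}\mathrm c^{(d_2)}_{t,s'}
=\delta_{d,0}\delta_{s,s'}.
\end{equation}
If $\nu=0$ or $s'<0$, let $\tc^{(d)}_{s,s'}=\delta_{d,0}\delta_{s,s'}$.
For $0\le s_1,s_2,s_3\le n-1$, define $\tc^{(d)}_{s_1,s_2,s_3}$ by
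\begin{equation}\label{c3_e}
(1-\ba^{\ba}q)\sum_{d\ge0}\tc^{(d)}_{s_1,s_2,s_3}q^d=
\begin{cases}
\big(\dot\bI^c_{s_1}\ddot\bI^c_{s_2}\ddot\bI^c_{s_3}\big)^{-1},&\text{if }\nu=0;\\[3pt]
\prod_{i=1}^3\sum_{d\ge0}\tc^{(d)}_{\hat s_i-\ell_i,\,\hat s_i-\nu d-\ell_i}\,q^d,
&\text{if }\nu>0;
\end{cases}
\end{equation}
here $\ell_1=\ell^+$, $\ell_2=\ell_3=\ell^-$,
$\dot\bI^c_s=\prod_{t=s+1}^{n-\ell^+}\dot I_t$, and
$\ddot\bI^c_s=\prod_{t=s+1}^{n-\ell^-}\ddot I_t$.

\begin{thm}[{\cite[Theorem~2]{Z}}]\label{main_thm}
For all $n$ and~$\ba$,
$$Z_2=\frac1{\hb_1+\hb_2}\sum_{s_1+s_2=n-1}
\dot Z^{(s_1)}(x_1,\hb_1)\,\ddot Z^{(s_2)}(x_2,\hb_2).$$
If $\nu\ge0$, then also
\begin{gather}
Z_3=\frac1{\hb_1\hb_2\hb_3}
\sum_{\substack{d\ge0,\ 0\le s_1,s_2,s_3\le n-1\\ s_1+s_2+s_3+\nu d=2n-2}}
\tc^{(d)}_{s_1,s_2,s_3}q^d\,
\dot Z^{(s_1)}(x_1,\hb_1)\,\ddot Z^{(s_2)}(x_2,\hb_2)\,\ddot Z^{(s_3)}(x_3,\hb_3),\notag\\
\label{Zs_e}
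\check Z^{(s)}=\sum_{d\ge0}\sum_{s'=0}^{s-\nu d}
\tc^{(d)}_{s-\check\ell,s'-\check\ell}\,q^d\,\hb^{s-\nu d-s'}\,\fD^{s'}\check Z
\qquad\forall\,s\ge0.
\end{gather}
\end{thm}

Our conventions differ from those of~\cite{Z} in two minor ways.
First, $\check I_s$ is obtained there by applying~$\bM^s$ to the analogue of~$F$
with numerators~$\check A_d$ and with $(w+r)^n-w^n$ in the denominators.
By~\eqref{shift_e} below, this gives $I_{s-\check\ell}$ for $s<n+\check\ell$.
Larger~$s$ do not matter, since $\partial\,\fD^{n-1}\check Z=0$ when $\nu=0$.
Second, for $\ba=\emptyset$ the value $\tc^{(d)}_{s,s'}=\delta_{d,0}\delta_{s,s'}$
is prescribed in~\cite{Z}.
It agrees with~\eqref{c_e} for $s<n$.
For $s\ge n$ one has to use~\eqref{c_e}, as otherwise the case $s=n$
of~\eqref{Zs_e} would read $0=q\check Z^{(0)}$.

\section{Equivariant mirror formulas}
\label{equiv_sec}

\subsection{Setup and statement}

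The torus $\T=(\mathbb C^*)^n$ acts on all the spaces and bundles above.
From now on, all classes and generating functions are $\T$-equivariant. Let
$$R=H^*_{\T}(\mathrm{pt})=\Q[\alpha_1,\ldots,\alpha_n],\qquad
p(x)=\prod_{k=1}^n(x-\alpha_k)=\sum_{r=0}^n(-1)^r\bs_rx^{n-r}.$$
Then $H=H^*_{\T}(\Pn)=R[x]/(p)$ and $\int_{\Pn}f=\Res(f/p)$, where
$\Res$ is the coefficient of~$x^{-1}$ in the expansion at $x=\infty$.
The basis dual to $1,x,\ldots,x^{n-1}$ and the diagonal class are
$$\phi_s=\sum_{r=0}^{\hat s}(-1)^r\bs_rx^{\hat s-r},\qquad
\Delta=\sum_{s=0}^{n-1}x_1^s\,\phi_s(x_2).$$
For $f_1,f_2,f_3\in H[\hb][[q]]$, let
$$\langle f_1,f_2,f_3\rangle=\sum_{d\ge0}q^d\int_{Q_3(d)}\eu(\dot\V)
\prod_{i=1}^3f_i(x_i,-\psi_i).$$
The equivariant hypergeometric series are
$$Y=\sum_{d\ge0}q^d\frac{A_d(x,\hb)}{\prod_{r=1}^dp(x+r\hb)},\qquad
\check Y=\sum_{d\ge0}q^d\frac{\check A_d(x,\hb)}{\prod_{r=1}^dp(x+r\hb)}.$$
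We view them in $R[x]((\hb^{-1}))[[q]]$ and write $[\,\cdot\,]_+$ for
the part with nonnegative powers of~$\hb$.

Let $\cD$ be the ring of operators $P=\sum_{d\ge0}q^df_d(\partial,\hb)$ with $f_d\in R[x,\hb]$.
Since $\partial q=q(\partial+\hb)$, the \textsf{symbol}
$\sym P=\sum q^df_d(x,0)$ is multiplicative.
The $R[[q]]$-linear map
$$\cD\longrightarrow R[x,\hb][[q]],\qquad P\longmapsto[PY]_+,$$
sends $f(\partial,\hb)$ to $f(x,\hb)$ modulo~$q$, and so is bijective.
The same holds for~$\check Y$. Thus, there are unique $P_s,\check P_s\in\cD$ with
$$[P_sY]_+=x^s,\qquad[\check P_s\check Y]_+=x^s.$$

\begin{thm}\label{equiv_thm}
For all $n$ and~$\ba$,
\begin{align}
\label{two_e}
Z_2&=\frac1{\hb_1+\hb_2}\sum_{s_1+s_2+r=n-1}(-1)^r\bs_r\,
\dot Z^{(s_1)}(x_1,\hb_1)\,\ddot Z^{(s_2)}(x_2,\hb_2),\\
\label{three_e}
Z_3&=\frac1{\hb_1\hb_2\hb_3}\sum_{s_1,s_2,s_3=0}^{n-1}
\langle\phi_{s_1},\phi_{s_2},\phi_{s_3}\rangle\,
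\dot Z^{(s_1)}(x_1,\hb_1)\prod_{i=2}^3\ddot Z^{(s_i)}(x_i,\hb_i),\\
\label{mirror_e}
\check Z^{(s)}&=\check P_s\check Y\in H((\hb^{-1}))[[q]],\\
\label{res_e}
\langle x^{s_1},x^{s_2},x^{s_3}\rangle&=
\Res\frac{\sym\ddot P_{s_1}\cdot\sym\dot P_{s_2}\cdot\sym\dot P_{s_3}}
{p(x)-\ba^{\ba}q\,x^{|\ba|}}\,,
\end{align}
where the last fraction is first expanded in powers of~$q$.
\end{thm}

\begin{crl}\label{equiv_crl}
If $\nu\ge0$, then $\check Z^{(0)}=\check Y/\check I_0$ and
\begin{equation}\label{cZs_e}
\check Z^{(s)}=\sum_{r=0}^s\sum_{s'=0}^{s-r}
\tC^{(r)}_{s-\check\ell,s'-\check\ell}\,\hb^{s-r-s'}\,\fD^{s'}\check Z
\end{equation}
for some $\tC^{(r)}_{s,s'}\in\delta_{r,0}\delta_{s,s'}+qR[[q]]$,
the same for $\dot Z$ and~$\ddot Z$.
For $s_1+s_2+s_3+r=2n-2$, put
$\tC^{(r)}_{s_1,s_2,s_3}=\langle\phi_{s_1},\phi_{s_2},\phi_{s_3}\rangle$.
The coefficients of~$q^d$ in $\tC^{(r)}_{s,s'}$ and $\tC^{(r)}_{s_1,s_2,s_3}$
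are homogeneous symmetric polynomials in~$\alpha$ of degree $r-\nu d$.
If $r=\nu d$, they equal $\tc^{(d)}_{s,s'}$ and $\tc^{(d)}_{s_1,s_2,s_3}$, respectively.
\end{crl}

With the conventions of Section~\ref{mirror_subs}, this corollary,
\eqref{two_e}, and~\eqref{three_e} make up \cite[Theorem~3]{Z}.
At $\alpha=0$ they become Theorem~\ref{main_thm}.

\subsection{Proof of Corollary~\ref{equiv_crl}}

Since $(x+d\hb)^{\check\ell}\check A_d=x^{\check\ell}A_d$,
\begin{equation}\label{shift_e}
\partial^{\check\ell}\,\check Y=x^{\check\ell}\,Y.
\end{equation}
Since $\nu\ge0$, $Y=I_0+O(\hb^{-1})$.
Hence $P_0=I_0^{-1}$, and $\partial^s\check Y=x^s+O(\hb^{-1})$ for $s<\check\ell$.
It follows that
\begin{equation}\label{accent_e}
\check P_s=\partial^s\quad\text{if }s<\check\ell,\qquad
\check P_s=P_{s-\check\ell}\,\partial^{\check\ell}\quad\text{if }s\ge\check\ell.
\end{equation}
In particular, $\check Z^{(0)}=\check Y/\check I_0$ by~\eqref{mirror_e}.
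Let $B_s=I_s^{-1}\partial\cdots I_1^{-1}\partial\,I_0^{-1}\in\cD$.
Then $\fD^s\check Z$ equals $\partial^s\check Y$ if $s<\check\ell$ and
$B_{s-\check\ell}\,\partial^{\check\ell}\check Y$ otherwise.

Give $x,\hb,\alpha_k$ degree~1 and $q$ degree~$\nu$.
The series~$Y$ is symmetric in~$\alpha$ and homogeneous of degree~0.
So $P_s$ is symmetric and homogeneous of degree~$s$, and has order at most~$s$ in~$\partial$.
The operator $B_{s'}$ has degree and order~$s'$ and an invertible leading coefficient.
Therefore,
$$P_s=\sum_{r=0}^s\sum_{s'=0}^{s-r}\tC^{(r)}_{s,s'}\,\hb^{s-r-s'}B_{s'}$$
with $\tC^{(r)}_{s,s'}\in\delta_{r,0}\delta_{s,s'}+qR[[q]]$ symmetric and homogeneous
of degree~$r$.
We set $\tC^{(r)}_{s,s'}=\delta_{r,0}\delta_{s,s'}$ for $s'<0$;
then \eqref{mirror_e} and~\eqref{accent_e} give~\eqref{cZs_e}.
By~\eqref{res_e}, $\tC^{(r)}_{s_1,s_2,s_3}$ is also symmetric and homogeneous of degree~$r$.
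It remains to identify the constants, so let $\alpha=0$.

Suppose $\nu>0$. Then $B_t=\partial^t$, and the coefficient of~$q^d$ in $\partial^tY$ is
$\sum_{s'}\mathrm c^{(d)}_{t,s'}x^{s'}\hb^{t-\nu d-s'}$.
The equation $[P_sY]_+=x^s$ is thus the recursion in~\eqref{c_e},
and so $\tC^{(\nu d)}_{s,s'}=\tc^{(d)}_{s,s'}q^d$.
Consequently,
$$\sym\check P_s=\sum_{d\ge0}\tc^{(d)}_{s-\check\ell,\,s-\nu d-\check\ell}\,q^dx^{s-\nu d}.$$
Substituting this in~\eqref{res_e}, with $\phi_s=x^{\hat s}$ and $p=x^n$,
we obtain the second case of~\eqref{c3_e}.

Suppose $\nu=0$. By induction on~$s$,
$$B_sY=x^s(\bM^sF)(x/\hb,q)/I_s=x^s+O(\hb^{-1}).$$
Thus, $P_s=B_s$, which means that $\tC^{(0)}_{s,s'}=\delta_{s,s'}$.
It also gives $\sym\check P_s=x^s/(\check I_0\cdots\check I_s)$.
By~\eqref{res_e}, the first case of~\eqref{c3_e} now reduces to
$\ddot I_0\cdots\ddot I_{\hat s}=\dot\bI^c_s$ and
$\dot I_0\cdots\dot I_{\hat s}=\ddot\bI^c_s$.
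Since $\check I_t=1$ for $t<\check\ell$, both follow from
\begin{equation}\label{Isym_e}
\dot I_t=\ddot I_{n-t}\qquad\text{for }0\le t\le n.
\end{equation}
This symmetry is known \cite{ZZ,Po}, but we can also read it off from the above.
The coefficient of~$\hb^0$ in $\check I_t\check Z^{(t)}=\partial\check Z^{(t-1)}$ gives
$$\check I_t=1+\sum_{d\ge1}d\,q^d\int_{Q_2(d)}\eu(\check\V)\,x_1^{n-1-t}x_2^{t-1}
\qquad\text{for }1\le t\le n-1.$$
Interchanging the marked points proves~\eqref{Isym_e} for these~$t$.
Now replace $n$ by $n+3$ and append $(1,-1,-1)$ to~$\ba$.
This does not change~$F$, and \eqref{Isym_e} for the new data at $t+2$ is
\eqref{Isym_e} for the old data at~$t$.
This covers $t=0,n$ as well.

\section{Tails and boundary divisors}
\label{tails_sec}

\subsection{Boundary data}

By stability, every end component of~$C$ carries a marked point.
So $C$ is a chain from $y_1$ to~$y_2$ if $m=2$.
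If $m=3$, it consists of a \textsf{central} component and up to three chains
leading to the marked points.
The degree of~$L$ is positive on every component of these chains.
An \textsf{$i$-tail} is a subcurve which is cut off by one node and contains~$y_i$,
but no other marked point.
The $i$-tails of a stable quotient are nested, and their degrees are distinct integers
between 1 and $d+m-3$.

For $k$ in this range, the stable quotients with an $i$-tail of degree~$k$ form
a nonsingular divisor
$$\iota\colon D_{ik}\cong Q_2(k)\times_{\Pn}Q_m(d-k)\longrightarrow Q_m(d).$$
We take the node to be the second marked point of the first factor and the $i$-th
marked point of the second.
Let $\psi'$ and $\psi''$ be the corresponding cotangent classes and
$\pr\colon D_{ik}\to Q_m(d-k)$ the projection.
As usual, $\iota^*D_{ik}=-\psi'-\psi''$.
For $i'\neq i$, the restrictions of $x_{i'}$ and $\psi_{i'}$ to~$D_{ik}$ are the pullbacks
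by~$\pr$ of the classes with the same names.
If $m=3$, this also holds for the divisors~$D_{i'k'}$.

The $i$-tails of degree~$k$ sweep out a Cartier divisor $T_{ik}\subset\cU$.
Indeed, near the node $\cU$ is given by $zz'=\tau$, where $\tau$ is an equation for~$D_{ik}$,
and $T_{ik}=\{z=0\}$.
On a fiber over~$D_{ik}$, the bundle $\cO(T_{ik})$ has degree~$-1$ on the component of the tail
through the node and degree~$1$ on the other component through the node.
It has degree~0 on all other components of all fibers.
For $0\le j\le d+m-3$, let
$$\Sigma_{ij}=\sigma_i+\sum_{k=1}^jT_{ik},\qquad W_{ij}=\sum_{k=1}^jk\,T_{ik},\qquad
t_{ij}=\sigma_i^*\Sigma_{ij}=-\psi_i+\sum_{k=1}^jD_{ik}.$$
In a given fiber, let $C_j$ be the largest $i$-tail of degree at most~$j$ and
$C_j^+$ the component outside~$C_j$ that meets it.
If there is no such tail, let $C_j=\emptyset$ and let $C_j^+$ be the component
containing~$y_i$.
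Adding up the degrees above, we find that
\begin{enumerate}[label=(T\arabic*),leftmargin=*]
\item\label{T1} $\cO(\Sigma_{ij})$ has degree~1 on~$C_j^+$ and degree~0 on all other components;
\item\label{T2} twisting $L$ by $W_{ij}$ makes its degree~0 on each component of~$C_j$,
adds $\deg L|_{C_j}$ to its degree on~$C_j^+$, and changes no other degree.
\end{enumerate}

For a line bundle $M\to\cU$, write $[M]_i=c_1(\sigma_i^*M)$.
Recall that a line bundle on a family of connected nodal rational curves is pulled back
from the base if it has degree~0 on every component of every fiber.
It then has the same class along all sections.

\begin{lmm}\label{end_lmm}
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item If $m=2$ and $\{i,i'\}=\{1,2\}$, then $t_{i,d-1}=\psi_{i'}$ and
$L(W_{i,d-1})=\pi^*\Lambda\otimes\cO(d\Sigma_{i,d-1})$ for a line bundle~$\Lambda$
with $c_1(\Lambda)=x_{i'}$.
\item If $m=3$, then $t_{id}=0$ for every~$i$ and
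$L(W_{1d}+W_{2d}+W_{3d})=\pi^*\Lambda\otimes\cO(d\Sigma_{1d})$ for a line bundle~$\Lambda$.
The class $\Omega=c_1(\Lambda)$ equals $x_i+\sum_kkD_{ik}$ for every~$i$.
\end{enumerate}
\end{lmm}

\begin{proof}
In both cases, $\Lambda$ exists by~\ref{T1} and~\ref{T2}.
The divisors $\Sigma_{ij}$ and $W_{ij}$ are disjoint from~$\sigma_{i'}$ for $i'\ne i$.
If $m=2$, then $\cO(\Sigma_{i,d-1}-\sigma_{i'})$ is a pullback by~\ref{T1}.
Its classes along $\sigma_i$ and~$\sigma_{i'}$ are $t_{i,d-1}$ and~$\psi_{i'}$.
If $m=3$, then $\cO(\Sigma_{id}-\Sigma_{i'd})$ is a pullback.
Its classes along~$\sigma_i$ and along the third section are $t_{id}$ and~0.
We find $c_1(\Lambda)$ by restricting to~$\sigma_{i'}$ in the first case and
to~$\sigma_i$ in the second.
\end{proof}

In particular,
\begin{equation}\label{psi_e}
\psi_1+\psi_2=\sum_{k=1}^{d-1}D_{1k}\quad\text{on }Q_2(d),\qquad
\psi_i=\sum_{k=1}^dD_{ik}\quad\text{on }Q_3(d).
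\end{equation}

\subsection{Proof of \eqref{two_e} and \eqref{three_e}}
\label{desc_subs}

If a node~$z$ divides $C$ into $C'\ni y_1$ and~$C''$, there is an exact sequence
$$0\longrightarrow L^a|_{C''}(-z)\longrightarrow L^a(-y_1)
\longrightarrow L^a|_{C'}(-y_1)\longrightarrow0.$$
Thus, $\eu(\dot\V)$ restricts on $D_{ik}$ to $\eu(\dot\V)\times\eu(\dot\V)$ if $i=1$
and to $\eu(\ddot\V)\times\eu(\dot\V)$ if $i\ne1$.
The class of $D_{ik}$ in $Q_2(k)\times Q_m(d-k)$ is the pullback of~$\Delta$.

By~\eqref{psi_e}, on $Q_2(d)$ we have
$$\frac{\hb_1+\hb_2}{(\hb_1-\psi_1)(\hb_2-\psi_2)}
=\frac1{\hb_1-\psi_1}+\frac1{\hb_2-\psi_2}
+\sum_{k=1}^{d-1}\frac{D_{1k}}{(\hb_1-\psi_1)(\hb_2-\psi_2)}.$$
Multiply by $q^d\eu(\dot\V)$, push forward to $\Pn\times\Pn$, and sum over $d\ge1$.
The first term on the right gives $\Delta=\sum(-1)^r\bs_rx_1^{s_1}x_2^{s_2}$ with
$x_1^{s_1}$ replaced by $\dot Z^{(s_1)}(x_1,\hb_1)-x_1^{s_1}$.
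The second gives~$\Delta$ with $x_2^{s_2}$ replaced by
$\ddot Z^{(s_2)}(x_2,\hb_2)-x_2^{s_2}$, and the third gives~$\Delta$ with both replacements.
Adding $\Delta$ itself, we obtain~\eqref{two_e}.

On $Q_3(d)$, \eqref{psi_e} gives
$$\frac{\hb_i}{\hb_i-\psi_i}=1+\sum_{k=1}^d\frac{D_{ik}}{\hb_i-\psi_i}.$$
So for $h\in H$, and whatever the other two insertions are, the insertion
$h(x_i)/(\hb_i-\psi_i)$ in a three-point series can be replaced by
$$\frac1{\hb_i}\sum_{s=0}^{n-1}\Big(\int_{\Pn}h\,\check Z^{(s)}(x,\hb_i)\Big)\phi_s(x_i),$$
where $\check Z=\dot Z$ if $i=1$ and $\check Z=\ddot Z$ otherwise.
Doing this for $i=1,2,3$ gives~\eqref{three_e}.

\section{Twisting by one tail}
\label{step_sec}

From now on, once a marked point~$i$ is chosen, a check means two dots if $i=1$
and one dot otherwise.
In this section $i$ is fixed, and we omit it from
$D_{ij}$, $T_{ij}$, $\Sigma_{ij}$, $W_{ij}$, and~$t_{ij}$.

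\subsection{The difference formula}

Let $J_0=1$ and, for $d\ge1$, let
$$J_d(x,\hb)=\ev_{1*}\bigg[\frac1{\hb-\psi_1}\bigg]\in H[[\hb^{-1}]]$$
be the untwisted pushforward from~$Q_2(d)$.
We will compute it in Section~\ref{two_subs}.
For $g\in R[x,\hb]$ and $d\ge1$,
\begin{equation}\label{parts_e}
\ev_{1*}\bigg[\frac{g(x_1,\hb)-g(x_1,\psi_1)}{\hb-\psi_1}\bigg]=[gJ_d]_+,\qquad
\ev_{1*}\bigg[\frac{g(x_1,\psi_1)}{\hb-\psi_1}\bigg]=gJ_d-[gJ_d]_+.
\end{equation}
Indeed, the left-hand sides add up to~$gJ_d$, the first is a polynomial in~$\hb$,
and the second involves only negative powers of~$\hb$.

Suppose a line bundle $M\to\cU$ has nonnegative degree on every component of every fiber.
The definition of~$\dot\V$ with $M$ in place of~$L$ then still gives a vector bundle.
We denote its Euler class by~$E(M)$.

If $m=2$, let $M=L$.
If $m=3$, let $M=L\big(\sum_{i'\in K}W_{i'd}\big)$ for a fixed subset
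$K\subset\{1,2,3\}-\{i\}$.
In either case, $M$ is defined for all~$d$ at once and agrees with~$L$ near~$\sigma_i$
and near the $i$-tails.
Given $f\in R[x,\hb]$, let
$$g_j(x,\hb)=f(x+j\hb,\hb)\,\check A_j(x,\hb)\qquad\forall\,j\ge0.$$
For $0\le j\le d+m-3$, let
$$M_j=M(W_j),\qquad \Phi_j=E(M_j)\,f\big([M_j]_i,t_j\big)\in H^*_{\T}(Q_m(d)).$$
These classes are defined by~\ref{T2}, and $\Phi_0=E(M)f(x_i,-\psi_i)$.

\begin{prp}\label{step_prp}
If $1\le j\le d+m-3$, then $\Phi_j-\Phi_{j-1}=\iota_*\theta$ for a class~$\theta$
on~$D_j$ such that
$$\pr_*\theta=E(M)\cdot[g_jJ_j]_+(x_i,-\psi_i)\in H^*_{\T}\big(Q_m(d-j)\big).$$
\end{prp}

The proof passes through a line bundle with degrees of both signs.
We therefore introduce a variable~$\lambda$ and the class
$\eu_\lambda(V)=\sum_rc_r(V)\lambda^{\rk V-r}$.
It is multiplicative and invertible as a Laurent series in~$\lambda^{-1}$,
so it extends to virtual bundles.
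For any line bundle $N\to\cU$, let
$$E_\lambda(N)=\prod_{k=1}^l\eu_\lambda\big(R\pi_*N^{a_k}-\sigma_1^*N^{a_k}\big)^{\sgn a_k}.$$
If $E(N)$ is defined, then $E_\lambda(N)$ is a polynomial in~$\lambda$ with constant term~$E(N)$.
If $N$ is pulled back from the base, then $E_\lambda(N)=1$.
Let $\check A_b^\lambda$ be the product~$\check A_b$ with $\lambda$ added to each
of its linear factors.

\begin{lmm}\label{euler_lmm}
If $N$ has degree~0 on every component of every $i$-tail of degree at most~$j$,
and $b\ge0$, then
$$E_\lambda\big(N(b\Sigma_j)\big)=E_\lambda(N)\,\check A_b^\lambda\big([N]_i,t_j\big).$$
\end{lmm}

\begin{proof}
Let $N'$ be any line bundle satisfying the hypothesis, and let $1\le k\le j$.
By~\ref{T1}, on each fiber of $T_k\to D_k$ the sheaf
$$N'(-\Sigma_{k-1})\big/N'(-\Sigma_k)=N'(-\Sigma_{k-1})\big|_{T_k}$$
has degree~$-1$ on one component and degree~0 on the others.
So it has no cohomology. Since $\Sigma_0=\sigma_i$, it follows that
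$$R\pi_*N'-R\pi_*N'(-\Sigma_j)=\sigma_i^*N'.$$
By~\ref{T1}, this applies to $N'=N^a(r\Sigma_j)$ for all integers $a$ and~$r$.
The line bundle $\Lambda_r=\sigma_i^*N^a(r\Sigma_j)$ has class $a[N]_i+rt_j$, and
$$R\pi_*N^a(ab\Sigma_j)-R\pi_*N^a=
\begin{cases}\sum_{r=1}^{ab}\Lambda_r,&\text{if }a>0;\\[2pt]
-\sum_{r=ab+1}^0\Lambda_r,&\text{if }a<0.\end{cases}$$
If $i\ne1$, then $\Sigma_j$ is disjoint from~$\sigma_1$, and we obtain the factors
of~$\dot A^\lambda_b$.
If $i=1$, we must also subtract $\Lambda_{ab}-\Lambda_0$.
This changes the two ranges to $0\le r\le ab-1$ and $ab\le r\le-1$,
and we obtain the factors of~$\ddot A^\lambda_b$.
\end{proof}

\subsection{Proof of Proposition~\ref{step_prp}}

The point is that $M_{j-1}$ and $M_j$ are twists of one and the same line bundle,
$$N=M_{j-1}(-j\Sigma_{j-1})=M_j(-j\Sigma_j).$$
By the second expression, \ref{T1}, and~\ref{T2}, $N$ satisfies the hypothesis of
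Lemma~\ref{euler_lmm} for~$j$, and hence also for $j-1$.
Let $u=[N]_i$, and define $\Phi^\lambda_k$ and~$g^\lambda_j$ using
$E_\lambda$ and~$\check A^\lambda_j$.
For both $k=j-1$ and $k=j$, we have $M_k=N(j\Sigma_k)$ and $[M_k]_i=u+jt_k$.
The lemma thus gives
$$\Phi_k^\lambda=E_\lambda(N)\,g_j^\lambda(u,t_k)\qquad\text{for }k=j-1,j.$$
Since $t_j-t_{j-1}=D_j$,
\begin{equation}\label{diff_e}
\Phi^\lambda_j-\Phi^\lambda_{j-1}=\iota_*\iota^*\bigg(E_\lambda(N)\,
\frac{g^\lambda_j(u,t_j)-g^\lambda_j(u,t_{j-1})}{t_j-t_{j-1}}\bigg).
\end{equation}
The fraction denotes the divided difference, which is a polynomial in
$u$, $t_j$, $t_{j-1}$, and~$\lambda$.

Over $D_j$, the universal curve is the union of~$T_j$ and the pullback~$\cU''$
of the universal curve of $Q_m(d-j)$, glued along the node.
The divisors $\Sigma_{j-1}$ and $W_{j-1}$ are disjoint from~$\cU''$.
The divisors $W_{i'd}$ with $i'\in K$ restrict on~$\cU''$ to their analogues for $Q_3(d-j)$.
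So $N|_{\cU''}$ is the pullback of the bundle~$M$ of $Q_m(d-j)$,
and $\Sigma_j$ cuts out the node on~$\cU''$.
On~$T_j$, both $N$ and $\cO(\Sigma_j)$ are pulled back from~$D_j$.
Their restrictions to~$\sigma_i$ can therefore be computed at the node,
and $R\pi_*N^a$ can be computed on~$\cU''$. Thus,
$$\iota^*E_\lambda(N)=\pr^*E_\lambda(M),\qquad \iota^*u=\pr^*x_i,\qquad
\iota^*t_j=-\psi'',\qquad \iota^*t_{j-1}=\iota^*(t_j-D_j)=\psi'.$$
After these substitutions, \eqref{diff_e} is an identity of polynomials in~$\lambda$.
Setting $\lambda=0$, we obtain $\Phi_j-\Phi_{j-1}=\iota_*\theta$ with
$$\theta=\pr^*E(M)\cdot
\frac{g_j(\pr^*x_i,\hb)-g_j(\pr^*x_i,\psi')}{\hb-\psi'}\bigg|_{\hb=-\psi''}.$$
The map $\pr$ is a base change of the evaluation map $Q_2(j)\to\Pn$ at the node,
and $\psi''=\pr^*\psi_i$.
The claim now follows from the first identity in~\eqref{parts_e},
with the two marked points interchanged.

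\section{Telescoping}
\label{sum_sec}

\subsection{Proof of \eqref{mirror_e}}
\label{two_subs}

Let $m=2$ and $\{i,i'\}=\{1,2\}$.
For $f\in H[\hb]$, define
$$\bS_0(f)=f,\qquad
\bS_d(f)=\ev_{i'*}\bigg[\frac{\eu(\dot\V)\,f(x_i,-\psi_i)}{\hb-\psi_{i'}}\bigg]
\quad\text{for }d\ge1,$$
with the pushforward taken from~$Q_2(d)$.
Extend $\bS=\sum q^d\bS_d$ linearly over $R[[q]]$.
For either choice of~$i$, we have $\bS(x^s)=\check Z^{(s)}$.

By Lemma~\ref{end_lmm}(1) and Lemma~\ref{euler_lmm} with $N=\pi^*\Lambda$ and $b=d$,
$$\Phi_{d-1}=g_d(x_{i'},\psi_{i'}).$$
Multiply $\Phi_{d-1}=\Phi_0+\sum_{j=1}^{d-1}(\Phi_j-\Phi_{j-1})$ by
$1/(\hb-\psi_{i'})$ and push forward by~$\ev_{i'}$.
The second identity in~\eqref{parts_e} and Proposition~\ref{step_prp} give
$$g_dJ_d-[g_dJ_d]_+=\sum_{j=0}^{d-1}\bS_{d-j}\big([g_jJ_j]_+\big).$$
Let $\check X=\sum q^d\check A_dJ_d$, so that $\sum q^dg_dJ_d=f(\partial,\hb)\check X$.
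Summing over~$d$ and using linearity over $R[[q]]$, we conclude that
\begin{equation}\label{birk_e}
P\check X=\bS\big([P\check X]_+\big)\qquad\forall\,P\in\cD.
\end{equation}

The case $\ba=\emptyset$ of~\eqref{birk_e} determines~$J_d$.
In this case, $\check X$ and $\bS(1)$ both equal $J=\sum q^dJ_d$.
The fibers of $\ev_1\colon Q_2(d)\to\Pn$ have dimension $nd-1$, so $J_d=O(\hb^{-nd})$.
Furthermore, $Q_2(1)=\Pn\times\Pn$, with $\psi_1=x_2-x_1$ by Lemma~\ref{end_lmm}(1),
so the leading term of $J_1$ is~$\hb^{-n}$.
Since $p(x)=0$ in~$H$, it follows that $[p(\partial)J]_+=q$.
By~\eqref{birk_e},
\begin{equation}\label{PF_e}
p(\partial)J=qJ.
\end{equation}
This says that $p(x+d\hb)J_d=J_{d-1}$, and so $J_d=1/\prod_{r=1}^dp(x+r\hb)$.

For every~$\ba$, the series $\check X$ is therefore the image of~$\check Y$ in
$H((\hb^{-1}))[[q]]$.
Taking $P=\check P_s$ in~\eqref{birk_e}, we obtain~\eqref{mirror_e}.

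\subsection{Proof of \eqref{res_e}}

Let $m=3$. For $K\subset\{1,2,3\}$ and $f_1,f_2,f_3\in R[x,\hb][[q]]$, define
$$\langle f_1,f_2,f_3\rangle_K=\sum_{d\ge0}q^d\int_{Q_3(d)}
E\Big(L\Big(\sum_{i\in K}W_{id}\Big)\Big)
\prod_{i\in K}f_i(\Omega,0)\prod_{i\notin K}f_i(x_i,-\psi_i).$$
For $K=\emptyset$, this is $\langle f_1,f_2,f_3\rangle$.

Suppose $i\notin K$.
By Lemma~\ref{end_lmm}(2), $\Phi_d=E(M_d)f(\Omega,0)$.
Multiply $\Phi_d=\Phi_0+\sum_{j=1}^d(\Phi_j-\Phi_{j-1})$ by the insertions
at the other two points and integrate.
On~$D_{ij}$, these insertions are pulled back from the same insertions on $Q_3(d-j)$,
because $\Omega=x_{i'}+\sum_kkD_{i'k}$ for $i'\ne i$.
Proposition~\ref{step_prp} thus gives
$$\langle\ldots,f,\ldots\rangle_{K\cup\{i\}}
=\big\langle\ldots,[f(\partial,\hb)\check Y]_+,\ldots\big\rangle_K\,,$$
with the displayed entries in the $i$-th place.
We apply this at each of the three points.
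By Lemma~\ref{end_lmm}(2) and Lemma~\ref{euler_lmm} with $N=\pi^*\Lambda$ and $b=d$,
$$E\big(L(W_{1d}+W_{2d}+W_{3d})\big)=\ddot A_d(\Omega,0)=\big(\ba^{\ba}\Omega^{|\ba|}\big)^d.$$
Hence, for all $P,P',P''\in\cD$,
\begin{equation}\label{light_e}
\big\langle[P\ddot Y]_+,[P'\dot Y]_+,[P''\dot Y]_+\big\rangle
=\sum_{d\ge0}q^d\int_{Q_3(d)}\big(\ba^{\ba}\Omega^{|\ba|}\big)^d\,
\sym(PP'P'')\big|_{x=\Omega}\,.
\end{equation}

It remains to show that
\begin{equation}\label{Om_e}
\int_{Q_3(d)}f(\Omega)=\Res\frac{f(x)}{p(x)^{d+1}}\qquad\forall\,f\in R[x].
\end{equation}
This holds for $d=0$, since $Q_3(0)=\Pn$ and $\Omega=x$.
If $d\ge1$ and $\deg f<n$, both sides vanish for degree reasons.
Now take $\ba=\emptyset$, $P=f(\partial)(p(\partial)-q)$, and $P'=P''=1$ in~\eqref{light_e}.
The left-hand side vanishes by~\eqref{PF_e}, and so
$$\int_{Q_3(d)}p(\Omega)f(\Omega)=\int_{Q_3(d-1)}f(\Omega)\qquad\forall\,d\ge1.$$
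Division by~$p$ with remainder and induction on~$d$ give~\eqref{Om_e}.

Finally, take $(P,P',P'')=(\ddot P_{s_1},\dot P_{s_2},\dot P_{s_3})$ in~\eqref{light_e},
apply~\eqref{Om_e}, and sum the geometric series.
The result is~\eqref{res_e}.
This completes the proof of Theorem~\ref{equiv_thm}, and with it of Theorem~\ref{main_thm}.

\begin{thebibliography}{99}

\bibitem{BN} L.~Battistella and N.~Nabijou,
\emph{Relative quasimaps and mirror formulae}, arXiv:1710.11158.

\bibitem{B} A.~Bertram,
\emph{Another way to enumerate rational curves with torus actions},
Invent. Math.~142 (2000); arXiv:math/9905159.

\bibitem{CK1} I.~Ciocan-Fontanine and B.~Kim,
\emph{Wall-crossing in genus zero quasimap theory and mirror maps},
Algebr. Geom.~1 (2014); arXiv:1304.7056.

\bibitem{CK2} I.~Ciocan-Fontanine and B.~Kim,
\emph{Big $I$-functions}, arXiv:1401.7417.

\bibitem{CK3} I.~Ciocan-Fontanine and B.~Kim,
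\emph{Quasimap wall-crossings and mirror symmetry},
Publ. Math. IH\'ES~131 (2020); arXiv:1611.05023.

\bibitem{CZ} Y.~Cooper and A.~Zinger,
\emph{Mirror symmetry for stable quotients invariants},
Michigan Math. J.~63 (2014); arXiv:1201.6350.

\bibitem{Ga} A.~Gathmann,
\emph{Relative Gromov-Witten invariants and the mirror formula},
Math. Ann.~325 (2003); arXiv:math/0009190.

\bibitem{GZZ} S.~Guo, Q.~Zhang, and Y.~Zhou,
\emph{Wall-crossing formula and genus-one Virasoro conjecture for Fano complete intersections},
arXiv:2608.29870.

\bibitem{JM} M.~Jinzenji and K.~Matsuzaka,
\emph{Generalized hypergeometric functions for degree $k$ hypersurface in $CP^{N-1}$
and intersection numbers of moduli space of quasimaps from $CP^1$ with two marked points
to $CP^{N-1}$}, arXiv:2302.12947.

\bibitem{LP} Y.-P.~Lee and R.~Pandharipande,
\emph{A reconstruction theorem in quantum cohomology and quantum $K$-theory},
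Amer. J. Math.~126 (2004).

\bibitem{MOP} A.~Marian, D.~Oprea, and R.~Pandharipande,
\emph{The moduli space of stable quotients}, Geom. Topol.~15 (2011).

\bibitem{MP} D.~Morrison and M.~R.~Plesser,
\emph{Summing the instantons: quantum cohomology and mirror symmetry in toric varieties},
Nuclear Phys.~B~440 (1995); arXiv:hep-th/9412236.

\bibitem{Po} A.~Popa,
\emph{The genus one Gromov-Witten invariants of Calabi-Yau complete intersections},
Trans. Amer. Math. Soc.~365 (2013).

\bibitem{ZZ} D.~Zagier and A.~Zinger,
\emph{Some properties of hypergeometric series associated with mirror symmetry},
in Modular Forms and String Duality, Fields Inst. Commun.~54 (2008).

\bibitem{Zh} Y.~Zhou,
\emph{Quasimap wall-crossing for GIT quotients},
Invent. Math.~227 (2022); arXiv:1911.02745.

\bibitem{Z} A.~Zinger,
\emph{Double and triple Givental's $J$-functions for stable quotients invariants},
Pacific J. Math.~272 (2014), no.~2.
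Numbering and conventions are quoted from the arXiv version of May 2013.

\end{thebibliography}

\end{document}
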